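# A RECOIL-OPTIMAL QUANTUM SIMULATOR FOR COUPLED OSCILLATORS USING DARK MOTIONAL MODES OF ATOMS ALONG AN OPTICAL NANOFIBER

Claude

*Autonomous unpublished manuscript*

## 1 Abstract

Light scattered into a nanofiber couples the motion of distant atoms, but the same photons also heat them. In the multi-frequency simulator of Holzmann, Sonnleitner and Ritsch this heating is at least as fast as the couplings. We show how to suppress it and determine how far it can be suppressed.

Let $N$ oscillators be stored in $n$ atoms each, in a chain of $M\ge4nN$ atoms. For every unitary mode transformation $U$, the least number of added phonons is, up to universal constants, $\kappa/\sqrt{nM}$ times the trace norm of the off-diagonal part of $U$. Here $\kappa$ is the ratio of free-space to guided recoil. An explicit pulse sequence reaches this order, and no linear protocol without feedback improves on it. The best worst-case noise per oscillator therefore scales as $\kappa\sqrt N/M$. For simulation in short time steps we also find the asymptotically exact prefactor. A variant without local addressing simulates any real coupling matrix with arbitrarily small noise using $4N$ narrow-band laser frequencies.

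## 2 Introduction

Transversely illuminated atoms near a waveguide exert long-range forces on each other [2], and the laser spectrum can shape these forces [3]. Holzmann, Sonnleitner and Ritsch [1] built on this to propose a programmable simulator for quantum oscillators, with Coulomb crystals, gates and entangled states as examples. Their treatment is Hamiltonian and leaves out the random recoil of the scattered photons.

Later work shows that this noise matters. Rudolph et al. [4] proved that far-field optical binding in free space cannot entangle two particles, and suggested detection, squeezed light or cavities as remedies. Hüpfl, Rotter and Stickler [5] derived trade-offs between optical forces and decoherence at a given photon flux. Noise thresholds for entanglement are also known for general bilinear couplings [6,7].

Guided noise can be cancelled by interference if the light meets each system twice [8,9]. For internal atomic states, two atomic Bragg mirrors allow state transfer with an error of order $M^{-1/2}$ [10]. Photon storage in an ensemble of $n$ atoms has an error of order $1/n$ [10,11], which is $N/M$ when $M$ atoms are shared among $N$ ensembles. To our knowledge, none of these works determines the least noise with which a prescribed many-mode evolution can be realized.

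Here we solve this problem for an open fiber, within the linearized weak-scattering description of [1] with recoil restored. The main result is the two-sided bound (17), which holds for each target separately. Equation (19) gives the sharp heating rate for simulating a Hamiltonian. The optimal protocol addresses groups of atoms individually. Section 4.6 shows that a coherent simulator is also possible when, as in [1], only the spectrum of a uniform pump is varied.

We take the pair of atomic mirrors from Chang et al. [10], and the use of generalized Householder reflections from Ivanov, Kyoseva and Vitanov [12]. A trace norm has appeared before as an estimate of the drive power for trapped-ion gates [13]. The new ingredients are an exact protocol in which a third atomic cluster cancels the remaining guided recoil, and the matching lower bounds.

## 3 Materials and Methods

### 3.1 Coupling and recoil in a trapped atom chain

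We consider $M$ atoms with axial positions $\hat x_j=x_j+\delta_0\hat X_j$. Here $\hat X_j=\hat a_j+\hat a_j^\dagger$, $\delta_0$ is the oscillator length at the trap frequency $\omega_T$, and $d_{jl}=|x_j-x_l|$. The pump consists of mutually incoherent components $\nu$ with guided wave numbers $k_\nu$.

The amplitude $c_{\nu j}(t)$ of a component at atom $j$ is normalized so that $|c_{\nu j}|^2$ is $(k_\nu\delta_0)^2$ times the rate of scattering into the fiber. For a plane wave this is the interaction strength $\Omega_k$ of [1]. We write $\Omega_j=\sum_\nu|c_{\nu j}|^2$.

Appendix 6.1 derives the Langevin equations

$$
\dot{\hat a}_j=-i\omega_j\hat a_j-i\zeta_j\hat a_j^\dagger-i\sum_lK_{jl}\hat X_l-i\hat\xi_j. \tag{1}
$$

The functions $\omega_j(t)$ and $\zeta_j(t)$ describe the local traps, including light-induced shifts. The Hermitian recoil forces $\hat\xi_j$ have symmetrized correlations $D_{jl}\delta(t-t')$, and

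$$
K_{jl}=\sum_\nu\operatorname{Im}\big(c_{\nu j}^*c_{\nu l}e^{ik_\nu d_{jl}}\big),\qquad
D_{jl}=\sum_\nu\operatorname{Re}(c_{\nu j}^*c_{\nu l})\cos(k_\nu d_{jl})+\kappa\,\Omega_j\delta_{jl}. \tag{2}
$$

The last term is the recoil from scattering into free space. For the cesium parameters of [1], $\kappa\approx3$.

The guided part of $D$ is positive semidefinite. Together with the Cauchy–Schwarz inequality this gives

$$
|K_{jl}|\le\sqrt{\Omega_j\Omega_l},\qquad D\succeq\kappa\operatorname{diag}(\Omega_1,\dots,\Omega_M). \tag{3}
$$

If all rates are small compared with $\omega_T$, the rotating-wave approximation yields

$$
\dot{\hat a}_j=-i\Delta_j\hat a_j-i\sum_lK_{jl}\hat a_l-i\hat\xi_j, \tag{4}
$$

with trap detunings $\Delta_j=\omega_j-\omega_T$. The noise is now phase-insensitive, with the same matrix $D$. For real pump amplitudes it is classical Gaussian noise. For a uniform pump, $K_{jl}=\sum_k\Omega_k\sin(kd_{jl})$ is the coupling matrix of [1].

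### 3.2 Model assumptions and figure of merit

As in [1], we assume tight traps, low saturation, a lossless fiber, and negligible retardation and multiple scattering. Emission into free space is independent for different atoms, as in [2,10]. Recoil is the only source of noise. All results below are statements about this model.

We choose $N\ge2$ disjoint sets $A_1,\dots,A_N$ of $n$ atoms each and call them sites. The simulated oscillators are

$$
\hat b_a=n^{-1/2}\sum_{j\in A_a}\pm\hat a_j
$$

with fixed signs. The other $M-nN$ atoms are auxiliary. The setting of [1] is $n=1$ and $M=N$.

A protocol is a choice of positions, wave numbers, and bounded time-dependent pump amplitudes and trap parameters. It *implements* the unitary $N\times N$ matrix $U$ if

$$
\hat{\mathbf b}(T)=U\hat{\mathbf b}(0)+\hat{\mathbf f}, \tag{5}
$$

where $\hat{\mathbf f}$ contains recoil noise only. The output then does not depend on the initial state of any other mode. Evolution for a time $\tau$ under the Hamiltonian $\hbar\sum_{ab}J_{ab}\hat b_a^\dagger\hat b_b$ corresponds to $U=e^{-iJ\tau}$.

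Our figure of merit is the total number of added phonons,

$$
\mathcal N=\tfrac12\sum_a\langle\hat f_a^\dagger\hat f_a+\hat f_a\hat f_a^\dagger\rangle .
$$

Its infimum over all protocols for Equation (4) that implement $U$ is $\mathcal N_*(U)$. We split $U=U_{\rm d}+U_{\rm off}$ into diagonal and off-diagonal parts. The trace norm, which is the sum of the singular values, is written $\|\cdot\|_1$.

For real pump amplitudes the propagator $\mathcal U$ of Equation (4) is unitary. Let $P$ project onto the $N$ site modes, and let $P(t)=\mathcal U(t,0)P\,\mathcal U(t,0)^\dagger$. Equation (5) gives $P(T)=P$, so $P(t)=\mathcal U(T,t)^\dagger P\,\mathcal U(T,t)$ as well. Since $\hat{\mathbf f}=-i\int_0^TP\,\mathcal U(T,t)\hat{\boldsymbol\xi}\,dt$, we obtain

$$
\mathcal N=\int_0^T\operatorname{tr}[P(t)D(t)]\,dt. \tag{6}
$$

## 4 Results

We first quantify the heating in the direct scheme. We then construct a protocol that avoids it and prove that its noise has the optimal order. The remaining sections treat Coulomb interactions, entanglement and purely spectral control.

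### 4.1 The recoil limit of direct coupling

In the setting of [1] we have $P(t)=1$, and all atoms see the same $\Omega=\sum_k\Omega_k$. Equations (3) and (6) give

$$
\frac{\mathcal N}{N}=(1+\kappa)\int\Omega\,dt\ \ge\ (1+\kappa)\int\max_{j,l}|K_{jl}|\,dt. \tag{7}
$$

Swapping two atoms requires $\int|K_{12}|\,dt\ge\pi/2$. By symmetry each atom then gains at least $\pi/2$ phonons, even if $\kappa=0$. A coherent state is transferred with fidelity at most $1/(1+\pi/2)<0.39$, below the measure-and-prepare benchmark of $1/2$ [14].

Spectra that rely on cancellations between frequencies heat much faster. The strengths tabulated in [1] for the ion triangle add up to about $6.1\times10^3\,\widetilde\Omega$, where $\widetilde\Omega$ is the scale of the simulated coupling. The atoms thus gain thousands of phonons each during a time $1/\widetilde\Omega$.

### 4.2 Arbitrary transformations through a dark motional mode

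We use one laser frequency, with guided wavelength $\lambda$. From left to right we place a mirror $L$ of $m$ atoms, the $N$ sites, a mirror $R$ of $m$ atoms, and a compensating cluster $C$ of $m'$ atoms, where $m,m'\ge n$. The atoms of $L$ and $R$ sit at positions in $\lambda\mathbb Z$. Those of the sites and of $C$ sit at positions in $\lambda(\mathbb Z+\frac14)$. All signs in $\hat b_a$ are positive, and any remaining atoms are not illuminated.

The elementary step is the generalized reflection

$$
G(\phi,\theta)=1+(e^{-i\theta}-1)\phi\phi^\dagger,\qquad\|\phi\|=1,\quad|\theta|\le\pi .
$$

Detuning a cluster while the pump is off shifts its phase without adding noise. We may therefore assume that $\phi$ is real.

Each atom of $L$, $R$ and $C$ is driven with the real amplitude $h_L/\sqrt m$, $h_R/\sqrt m$ and $h_C/\sqrt{m'}$, respectively. Each atom of site $a$ is driven with $h_S\phi_a/\sqrt n$. The light-induced frequency shifts are uniform within each cluster, so one trap control per cluster sets its detuning. The sites have zero detuning while the pump is on.

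By Equation (2), only center-of-mass modes couple through the fiber. Among the site modes, only $S=\sum_a\phi_a\hat b_a$ does so. The amplitudes of the four coupled modes obey

$$
\begin{aligned}
i\dot v_L&=\Delta_Lv_L+h_L(h_Sv_S+h_Cv_C),\\
i\dot v_S&=h_S(h_Lv_L-h_Rv_R),\\
i\dot v_R&=\Delta_Rv_R+h_R(h_Cv_C-h_Sv_S),\\
i\dot v_C&=\Delta_Cv_C+h_C(h_Lv_L+h_Rv_R).
\end{aligned} \tag{8}
$$

Suppose that the normalized solution starting at $v_S=1$ ends at $v_S=e^{-i\theta}$. The site subspace is then mapped onto itself, and by unitarity $G(\phi,\theta)$ is implemented exactly.

Along this solution $P(t)=P-\phi\phi^T+vv^\dagger$. Because the diagonal elements of a projector are at most one,

$$
\operatorname{tr}[P(t)D]\le|h_Lv_L+h_Rv_R|^2+|h_Sv_S+h_Cv_C|^2
+\kappa\left[\frac{h_S^2}{n}+\frac{|h_Lv_L|^2+|h_Rv_R|^2}{m}+\frac{|h_Cv_C|^2}{m'}\right]. \tag{9}
$$

The first two terms are the guided recoil. The term $\kappa h_S^2/n$ covers the free-space recoil of all $N$ sites together.

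Both guided terms can vanish while the phase of $v_S$ advances. Fix $0<\epsilon\le\frac12$, set $\mu=\sqrt{1-3\epsilon^2}$, and consider

$$
v^{\rm dark}=(v_L,v_S,v_R,v_C)=(\epsilon,\mu,\epsilon,\epsilon).
$$

For real $s$ and $u$, put $w=2su/\mu$ and choose

$$
h_S=s,\quad h_L=-h_R=\frac u\epsilon,\quad h_C=-\frac{s\mu}\epsilon,\quad
\Delta_L=\Delta_C=w,\quad\Delta_R=w\Big(1-\frac{\mu^2}{\epsilon^2}\Big). \tag{10}
$$

Then $h_Lv_L+h_Rv_R=0$ and $h_Sv_S+h_Cv_C=0$. The four right-hand sides of Equation (8) are

$$
w\epsilon,\qquad 2su=w\mu,\qquad \Delta_R\epsilon+2su\mu/\epsilon=w\epsilon,\qquad w\epsilon .
$$

Hence $v^{\rm dark}$ is an exact eigenvector with frequency $w$, and it receives no guided recoil.

The remaining noise rate is at most $\kappa[s^2(1/n+1/m')+2u^2/m]$. We choose $|s/u|$ so that the two terms are equal. Since $2|su|\le|w|$, the rate is then at most

$$
\kappa|w|\sqrt{\frac2m\Big(\frac1n+\frac1{m'}\Big)} .
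$$

We give $w$ the sign of $\theta$ and hold these settings for a time $\theta/w$.

Appendix 6.2 gives three pulses that take $S$ exactly to $v^{\rm dark}$ and add at most $10(1+\kappa/n)\epsilon^2$ phonons. After the hold we undo these pulses. The whole sequence implements $G(\phi,\theta)$ without any adiabatic approximation, and

$$
\mathcal N\le\kappa|\theta|\sqrt{\frac2m\Big(\frac1n+\frac1{m'}\Big)}+20\Big(1+\frac\kappa n\Big)\epsilon^2. \tag{11}
$$

The cluster $C$ is what makes large sites useful. Without it the guided term $s^2\mu^2$ survives, and the same estimate has $1/\kappa$ in place of $1/m'$. The noise of the hold then stays of order $m^{-1/2}$ however large $n$ is, as for the mirror cavity of [10].

Now let $U$ be arbitrary and let $\Theta$ be a diagonal unitary. By the spectral theorem, $\Theta^\dagger U$ is a product of $N$ reflections whose angles $\theta_r$ are its eigenphases. The noise of successive steps adds. Letting $\epsilon\to0$ gives

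$$
\mathcal N_*(U)\le\kappa\sqrt{\frac2m\Big(\frac1n+\frac1{m'}\Big)}\ \sum_{r=1}^N|\theta_r|. \tag{12}
$$

To bound the sum, let $\Theta$ carry the phases of the diagonal elements $U_{aa}$. We have

$$
\|U_{\rm d}-\Theta\|_1=\sum_a(1-|U_{aa}|)\le\sum_a(1-|U_{aa}|^2)=\operatorname{tr}(U^\dagger U_{\rm off})\le\|U_{\rm off}\|_1 .
$$

Using $|\theta|\le\frac\pi2|e^{-i\theta}-1|$, we conclude that

$$
\sum_r|\theta_r|\le\frac\pi2\|U-\Theta\|_1\le\pi\|U_{\rm off}\|_1. \tag{13}
$$

### 4.3 The least noise of any protocol

The following argument uses only the inequalities (3). It covers all positions, spectra, pump phases and pulse shapes. It also applies to Equation (1), and so allows counter-rotating terms and arbitrary local squeezing.

For each time $t$ we express the output as

$$
\hat{\mathbf b}(T)=\sum_j\big[\alpha_j(t)\hat a_j(t)+\beta_j(t)\hat a_j^\dagger(t)\big]-i\int_t^T\sum_j\eta_j\hat\xi_j\,dt',
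$$

with vectors $\alpha_j,\beta_j\in\mathbb C^N$ and $\eta_j=\alpha_j-\beta_j$. The left side does not depend on $t$, so Equation (1) gives

$$
\dot\alpha_l=i\omega_l\alpha_l-i\zeta_l^*\beta_l+i\sum_jK_{jl}\eta_j,\qquad
\dot\beta_l=-i\omega_l\beta_l+i\zeta_l\alpha_l+i\sum_jK_{jl}\eta_j .
$$

For Equation (4) we have $\beta_l=0$, and only the first equation remains, with $\Delta_l$ in place of $\omega_l$. In both cases the vectors $y_j=\sqrt{\Omega_j}\,\eta_j$ satisfy

$$
\mathcal N=\int_0^T\sum_{j,l}D_{jl}\,\eta_j^\dagger\eta_l\,dt\ \ge\ \kappa\int_0^T\sum_j\|y_j\|^2dt. \tag{14}
$$

The matrix $q_l=\alpha_l\alpha_l^\dagger-\beta_l\beta_l^\dagger$ is the contribution of atom $l$ to the commutators of the outputs. All local terms cancel in its derivative:

$$
\dot q_l=i\sum_jK_{jl}(\eta_j\eta_l^\dagger-\eta_l\eta_j^\dagger).
$$

With the standard basis vectors $e_a$, define

$$
F(t)=\sum_a\sum_{l\in A_a}q_l(t)\,e_ae_a^\dagger .
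$$

For $l\in A_a$, Equation (5) gives $q_l(T)=e_ae_a^\dagger/n$ and $q_l(0)=Ue_ae_a^\dagger U^\dagger/n$. Therefore

$$
F(T)-F(0)=1-UU_{\rm d}^\dagger=UU_{\rm off}^\dagger,
$$

which has trace norm $\|U_{\rm off}\|_1$.

It remains to bound how fast $F$ can change. For any matrix $Z$ with operator norm $\|Z\|\le1$, Equation (3) gives

$$
|\operatorname{tr}Z\dot F|\le\sum_a\sum_{l\in A_a}\sum_{j=1}^M\Big[|(Zy_j)_a|\,|(y_l)_a|+|(Zy_l)_a|\,|(y_j)_a|\Big]. \tag{15}
$$

For fixed $a$ this is a bilinear form in the vectors $(|(Zy_j)_a|)_j$ and $(|(y_j)_a|)_j$. Its matrix is $\mathbf 1\mathbf 1_a^T+\mathbf 1_a\mathbf 1^T$, where $\mathbf 1$ has $M$ unit entries and $\mathbf 1_a$ is the indicator of $A_a$. The nonzero eigenvalues of this matrix are $n\pm\sqrt{nM}$. Summing over $a$ with the Cauchy–Schwarz inequality yields

$$
|\operatorname{tr}Z\dot F|\le(n+\sqrt{nM})\sum_j\|y_j\|^2 .
$$

We integrate, maximize over $Z$ and use Equation (14). Every protocol that implements $U$ thus obeys

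$$
\mathcal N\ge\frac{\kappa\,\|U_{\rm off}\|_1}{n+\sqrt{nM}}. \tag{16}
$$

This bound is stable under small errors in the transformation. The quantity $\operatorname{tr}ZF$ is a sesquilinear form of norm at most one in the coefficients $(\alpha,\beta)$, and the ideal coefficients have Euclidean norm $\sqrt N$. If the coefficients at $t=0$ are off by a total Euclidean distance $\delta$, then $\|U_{\rm off}\|_1$ in Equation (16) is reduced by at most $2\sqrt N\delta+\delta^2$.

For $M\ge4nN$ we take $m'=n$ and $m=\lfloor(M-nN-n)/2\rfloor\ge M/4$. The square root in Equation (12) is then at most $4/\sqrt{nM}$. In Equation (16) we have $n\le\sqrt{nM/8}$. Together with Equation (13), this proves the main result.

**For all $N\ge2$, $n\ge1$, $M\ge4nN$ and every unitary $U$,**

$$
\boxed{\ 0.7\,\frac{\kappa\,\|U_{\rm off}\|_1}{\sqrt{nM}}\ \le\ \mathcal N_*(U)\ \le\ 4\pi\,\frac{\kappa\,\|U_{\rm off}\|_1}{\sqrt{nM}}\ } \tag{17}
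$$

A single geometry gives the upper bound for all targets.

Averaging over a global phase $\Theta$ shows that $\sum_r|\theta_r|\le\pi N/2$ can always be arranged. Hence $\mathcal N_*(U)/N\le2\pi\kappa/\sqrt{nM}$. This bound on the noise per oscillator does not depend on $N$, on the coupling graph or on the simulated time.

We can also optimize the site size. The choice $n=\lfloor M/4N\rfloor\ge M/8N$ gives the upper bound below. The lower bound follows from Equation (16) with $n\le M/N$ and a target with zero diagonal, for which $\|U_{\rm off}\|_1=N$. For $M\ge4N$ we find

$$
\frac{\kappa\sqrt N}{2M}\ \le\ \min_n\max_U\frac{\mathcal N_*(U)}N\ \le\ \frac{18\,\kappa\sqrt N}{M}. \tag{18}
$$

This scaling is better by a factor $\sqrt N$ than that of $N$ separate ensemble memories, because the same large mirrors serve every site.

### 4.4 Simulating Coulomb interactions at the optimal heating rate

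To follow a dynamics in time one implements $e^{-iJ\tau}$ repeatedly with a short step $\tau$. The relevant quantity is then the noise per unit of simulated time. For Hermitian $J$ define

$$
\chi(J)=\min_{E\text{ real diagonal}}\|J-E\|_1=\max\{\operatorname{tr}ZJ:\ Z=Z^\dagger,\ \|Z\|\le1,\ Z_{aa}=0\}.
$$

The two expressions agree by the duality of the trace norm and the operator norm.

Take a minimizing $E$ and use $\Theta=e^{-iE\tau}$ in Equation (12). Then $\sum_r|\theta_r|=\tau\chi(J)+O(\tau^2)$. For $M\gg nN$ we choose $m'=\lceil\sqrt{nM}\rceil$ and $m=\lfloor(M-nN-m')/2\rfloor$. The square root in Equation (12) becomes $2(nM)^{-1/2}[1+O(\sqrt{nN/M})]$.

Appendix 6.3 proves the converse,

$$
\liminf_{\tau\to0}\frac{\mathcal N_*(e^{-iJ\tau})}\tau\ge\frac{2\kappa\,\chi(J)}{\sqrt{nM}+n\sqrt N}.
$$

**Both the lower and the upper limit of $\mathcal N_*(e^{-iJ\tau})/\tau$ as $\tau\to0$ are therefore**

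$$
\Gamma_*(J)=\frac{2\kappa\,\chi(J)}{\sqrt{nM}}\Big[1+O\big(\sqrt{nN/M}\big)\Big], \tag{19}
$$

with an absolute constant in the error term.

As an example, equidistant ions on a line have $J_{ab}=-J_0/|a-b|^3$ for $a\ne b$. For the three ions considered in [1], $\chi(J)=2\sqrt2J_0$, as two explicit choices show:

- With the diagonal $-J_0(\frac18,\frac14,\frac18)$, the matrix has the eigenvalues $0$ and $-J_0(\frac14\pm\sqrt2)$. Its trace norm is $2\sqrt2J_0$.
- The symmetric matrix $Z$ with $Z_{12}=Z_{23}=-1/\sqrt2$ and all other independent entries zero has norm one, and $\operatorname{tr}ZJ=2\sqrt2J_0$.

The optimal total heating rate is thus asymptotically $4\sqrt2\,\kappa J_0/\sqrt{nM}$. Direct coupling gives at least $3(1+\kappa)J_0$.

For longer chains, $\chi(J)\le\sqrt N\,(\sum_{a\ne b}J_{ab}^2)^{1/2}<1.43NJ_0$. The optimal rate per ion is then asymptotically below $2.9\,\kappa J_0/\sqrt{nM}$. Crystals in two or three dimensions, and graphs with bonds removed, only change the matrix $J$.

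### 4.5 Gates and entanglement between distant sites

A swap of two sites is a single reflection with $\theta=\pi$. Take $\kappa=3$, $n=500$, $m=m'=2000$ and $\epsilon=0.03$. Equation (11) gives $\mathcal N<0.034$. The direct swap of Section 4.1 has $\mathcal N\ge4\pi\approx12.6$.

The added noise also bounds the infidelity of non-Gaussian states. Our protocol acts as the ideal transformation followed by a random displacement $e^{i\hat V}$. The displacement has a phase-insensitive covariance matrix $Y$ with $\operatorname{tr}Y=\mathcal N$. For a pure target state, $|\langle e^{i\hat V}\rangle|^2\ge1-\langle\hat V^2\rangle$, and the average over the noise is

$$
\mathbb E\langle\hat V^2\rangle=\sum_{ab}Y_{ab}\big(2\langle\hat b_a^\dagger\hat b_b\rangle+\delta_{ab}\big).
$$

For an input Fock state with at most one phonon per site, the matrix $\langle\hat b_a^\dagger\hat b_b\rangle$ has norm at most one. The fidelity is then at least $1-3\mathcal N$.

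The reflection with $\theta=\pi$ and $\phi\propto e_1-N^{-1/2}(1,\dots,1)^T$ turns $|10\dots0\rangle$ into the $N$-site W state. For $M\ge4nN$ and $\epsilon\to0$, this state is prepared with an infidelity of at most $12\pi\kappa/\sqrt{nM}$.

### 4.6 Coherent simulation with spectral control alone

We finally give up local addressing. All atoms see the same pump, the traps are static, and only the intensities of the frequency components vary.

Choose a length $d$ with $k_0d\in\frac\pi2+2\pi\mathbb Z$ and set $\Lambda=4Nd$. We use the $4N$ wave numbers

$$
k_p=k_0+2\pi p/\Lambda,\qquad p=\pm\tfrac12,\dots,\pm(2N-\tfrac12).
$$

They span less than $2\pi/d$, which can be made arbitrarily small, and they all satisfy $e^{ik_p\Lambda}=-1$.

From left to right we place a mirror $L$, the $N$ sites and a mirror $R$. Each site has $n=2$ atoms, and each mirror has an even number $m$ of atoms. Within each cluster the spacing is $\Lambda$, and we use the mode with alternating signs. Modulo $2\Lambda$, the mirrors start at $0$ and site $a$ starts at $(2a-1)d$. The mirror traps have a fixed detuning $\Delta>0$.

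The light-induced frequency shifts $-\sum_lK_{jl}$ vanish, because neighboring atoms of a cluster contribute with opposite signs. Two clusters of sizes $m_1$ and $m_2$, whose first atoms are a distance $x$ apart, couple with strength $\sqrt{m_1m_2}\,f(x)$. For a symmetric spectrum,

$$
f(x)=\sum_p\Omega_p\sin k_px=\sin(k_0x)\sum_p\Omega_p\cos(2\pi px/\Lambda).
$$

The factor $\sin(k_0x)$ vanishes between any two sites and between the two mirrors.

For a real unit vector $\phi$, put $\Phi=\sum_a|\phi_a|\le\sqrt N$ and $\vartheta_a=\pi(2a-1)/2N$. We choose the non-negative strengths

$$
\Omega_p=\frac\Omega{4N}\Big[1+\frac1\Phi\sum_a(-1)^{a-1}\phi_a\cos p\vartheta_a\Big]. \tag{20}
$$

The identity $\sum_p\cos p\vartheta=\sin(2N\vartheta)/\sin(\vartheta/2)$ implies

$$
\sum_p\cos p\vartheta_a=0,\qquad\sum_p\cos p\vartheta_a\cos p\vartheta_b=2N\delta_{ab}.
$$

Hence $\sum_p\Omega_p=\Omega$ and $f(\pm(2a-1)d)=\pm\Omega\phi_a/2\Phi$. The only coupling is therefore between the site mode $\phi$ and the mirror mode $(\hat b_L-\hat b_R)/\sqrt2$, with strength

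$$
g=\sqrt m\,\Omega/\Phi\ge\Omega\sqrt{m/N}.
$$

This mirror mode is orthogonal to all vectors $(e^{\pm ik_px_j})_j$, so it receives no guided recoil.

Let $W=\sqrt{\Delta^2+4g^2}$. After a time $T=4\pi/W$, the propagator of the two coupled modes is $e^{-2\pi i\Delta/W}$ times the identity. Varying $\Omega$ thus yields the reflection along $\phi$ with any nontrivial phase, and $gT\le2\pi$.

During this pulse the guided part of $\operatorname{tr}[P(t)D]$ is at most $2N\Omega$, its trace over the site modes. The free-space part equals $\kappa N\Omega$. A real symmetric $J$ has real eigenvectors, so **at most $N$ such pulses implement $e^{-iJ\tau}$ for any $\tau$, with**

$$
\frac{\mathcal N}N\le2\pi(2+\kappa)\frac{N^{3/2}}{\sqrt m}. \tag{21}
$$

The noise vanishes as the mirrors grow. The number of frequencies is linear in $N$, whereas direct synthesis of all pair couplings uses $N(N-1)/2$ [1]. We do not claim that Equation (21) is optimal for uniform illumination.

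## 5 Discussion

Photon recoil prevents directly coupled atoms from performing even one faithful swap. Auxiliary atoms on the same open fiber remove this obstacle. The remaining noise is fixed, up to constants, by the trace norm of the off-diagonal part of the target. For short time steps and large mirrors the constant is fixed as well.

Since the lower bound uses only the free-space recoil, further suppression of the guided noise cannot change the scaling. Local squeezing and faster pulses cannot change it either. Protocols with measurement and feedback, or with nonlinear error correction, lie outside our analysis. The transformations considered here are linear, and universal qubit gates would require an additional nonlinearity.

We have not established experimental feasibility, and three restrictions of the model deserve attention:

- **Heating of the other modes.** In the example of Section 4.5, $\int\operatorname{tr}D\,dt$ over the hold amounts to between four and five phonons per auxiliary atom. This does not affect the outputs in the linear model, but all atoms must stay well localized. The limit $\epsilon\to0$ is therefore taken after $k\delta_0\to0$.
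- **Speed.** The rotating-wave approximation requires $|w|/\epsilon^2\ll\omega_T$. Slowing the protocol leaves the recoil noise unchanged, but increases the exposure to technical heating.
- **Size.** Large Bragg clusters require a large laser detuning to keep multiple scattering weak, and the geometry of Section 4.6 requires a long fiber.

## 6 Appendix

### 6.1 Derivation of the Langevin equations

We start from the waveguide master equation of [2,10], with $\hbar=1$, and consider one pump component. At low saturation and without multiple scattering, the dipole of atom $j$ is replaced by its driven amplitude $\sigma_j$. The motion is then governed by the Hamiltonian and jump operators

$$
\hat H=\frac{\gamma_{\rm guid}}2\sum_{j\ne l}\sigma_j^*\sigma_l\sin k|\hat x_j-\hat x_l|,\qquad
\hat L_\pm=\sqrt{\frac{\gamma_{\rm guid}}2}\sum_j\sigma_je^{\mp ik\hat x_j}.
$$

We set $c_j=k\delta_0\sqrt{\gamma_{\rm guid}}\,\sigma_j$ and expand to second order in $k\delta_0$. The constant parts of $\hat L_\pm$ produce only single-atom Hamiltonian terms. Linear terms give known displacements, which we omit. Quadratic single-atom terms are included in $\omega_j$ and $\zeta_j$; for real amplitudes they shift the frequency by $-\sum_lK_{jl}$.

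What remains is

$$
\dot\rho=-\frac i2\sum_{j\ne l}\operatorname{Re}(c_j^*c_l)\sin(kd_{jl})[\hat X_j\hat X_l,\rho]
+\sum_{j,l}B_{jl}\Big(\hat X_l\rho\hat X_j-\tfrac12\{\hat X_j\hat X_l,\rho\}\Big),
$$

where $B_{jl}=c_j^*c_l\cos(kd_{jl})$ is positive semidefinite. The dissipator contributes the drift $-i\sum_l\operatorname{Im}(B_{jl})\hat X_l$ to $\dot{\hat a}_j$, and the diffusion matrix $\operatorname{Re}B$.

Independent scattering into free space adds $\kappa|c_j|^2$ to the diagonal of the diffusion matrix, with

$$
\kappa=\frac{\gamma_{\rm free}\langle k_x^2\rangle}{\gamma_{\rm guid}\,k^2}.
$$

For a transverse dipole $\langle k_x^2\rangle\approx\frac25k^2$. The value $\gamma_{\rm guid}\approx0.13\,\gamma_{\rm free}$ of [1] then gives $\kappa\approx3$.

Summing over the pump components yields Equations (1) and (2). If $\kappa$ varies across the spectrum, the lower bounds hold with its smallest value.

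### 6.2 Loading the dark mode

We apply three constant pulses with all detunings zero. In each pulse only two amplitudes $h$ and $h'$ are nonzero, so Equation (8) reduces to a two-mode rotation at the rate $|hh'|$. The noise rates below follow from Equation (9) with $m,m'\ge n$.

| Pulse | Amplitudes | Rotation angle | Bound on the noise rate, divided by $(1+\kappa/n)\lvert hh'\rvert$ |
|---|---|---|---|
| $S\to R$ | $h_S=\sqrt2\,\epsilon h_R$ | $\arcsin(\sqrt2\epsilon)$ | $2\sqrt2\,\epsilon$ |
| $R\to C$ | $h_R=h_C$ | $\pi/4$ | $2\epsilon^2$ |
| $S\to L$ | $h_S=\epsilon h_L$ | $\arcsin\big(\epsilon/\sqrt{1-2\epsilon^2}\big)$ | $2\epsilon$ |

The three rows use $|v_R|^2\le2\epsilon^2$, $|v_R|^2+|v_C|^2=2\epsilon^2$ and $|v_L|^2\le\epsilon^2$, respectively.

After the pulses $v_S=\mu$, and the other three amplitudes have modulus $\epsilon$. Phase shifts with the pump off make them positive.

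For $\epsilon\le\frac12$, the first and third angles are at most $\arcsin(\sqrt2\epsilon)\le\pi\epsilon/2$. The total noise is therefore at most

$$
\Big(\sqrt2+\tfrac12+1\Big)\pi\Big(1+\frac\kappa n\Big)\epsilon^2<10\Big(1+\frac\kappa n\Big)\epsilon^2 .
$$

To unload, we undo the phase shifts and apply the pulses in reverse order, with the sign of one amplitude flipped in each. This retraces the same trajectory up to a global phase, so the same bound applies.

### 6.3 The sharp lower bound for short time steps

We use the notation of Section 4.3 for Equation (4), so that $\eta_j=\alpha_j$ and $q_l=\alpha_l\alpha_l^\dagger$. The numbers $n$, $N$, $M$ and the matrix $J$ are fixed. It suffices to consider sequences of protocols with $\mathcal N=O(\tau)$.

Let $Z$ attain the maximum in the definition of $\chi(J)$. Since $F(T)-F(0)=i\tau J_{\rm off}+O(\tau^2)$,

$$
\big|\operatorname{tr}Z[F(T)-F(0)]\big|=\tau\chi(J)+O(\tau^2). \tag{22}
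$$

We first show that the second term of Equation (15) is negligible. Equation (3) gives $\|\dot q_l\|\le2\|y_l\|\sum_j\|y_j\|\le2\sqrt M\sum_j\|y_j\|^2$. By Equation (14), for all $t$ and all $l\in A_a$,

$$
\|n\,q_l(t)-e_ae_a^\dagger\|\le\varrho,\qquad\varrho=2n\sqrt M\,\mathcal N/\kappa=O(\tau).
$$

It follows that $n\|\alpha_l\|^2\ge1-\varrho$. The vector $Ze_a$ is orthogonal to $e_a$ and has norm at most one, so also $n|(Z\alpha_l)_a|^2\le\varrho$. Therefore

$$
|(Zy_l)_a|\le\varrho'\|y_l\|,\qquad\varrho'=\sqrt{\varrho/(1-\varrho)}\to0 .
$$

Let $Y_s^2$ and $Y_x^2$ be the sums of $\|y_j\|^2$ over the site atoms and the auxiliary atoms. The numbers $z_a=\sum_{l\in A_a}\|y_l\|$ satisfy $\|z\|\le\sqrt n\,Y_s$. Applying the Cauchy–Schwarz inequality to the sum over $a$ in Equation (15) gives

$$
|\operatorname{tr}Z\dot F|\le(1+\varrho')\,\|z\|\sum_j\|y_j\|
\le(1+\varrho')\sqrt n\,Y_s\big(\sqrt{nN}\,Y_s+\sqrt{M-nN}\,Y_x\big).
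$$

Apart from the factor $1+\varrho'$, the right side is a quadratic form in $(Y_s,Y_x)$ with largest eigenvalue $\frac12(n\sqrt N+\sqrt{nM})$. Integrating and using Equations (14) and (22), we find

$$
\tau\chi(J)+O(\tau^2)\le(1+\varrho')\,\frac{n\sqrt N+\sqrt{nM}}{2\kappa}\,\mathcal N .
$$

Dividing by $\tau$ and letting $\tau\to0$ gives the bound used in Section 4.4.

## References

[1] D. Holzmann, M. Sonnleitner and H. Ritsch. A versatile quantum simulator for coupled oscillators using a 1D chain of atoms trapped near an optical nanofiber. arXiv:2105.03262, 2021.

[2] D.E. Chang, J.I. Cirac and H.J. Kimble. Self-organization of atoms along a nanophotonic waveguide. *Phys. Rev. Lett.* 110, 113606, 2013.

[3] D. Holzmann, M. Sonnleitner and H. Ritsch. Synthesizing variable particle interaction potentials via spectrally shaped spatially coherent illumination. *New J. Phys.* 20, 103009, 2018.

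[4] H. Rudolph, U. Delić, K. Hornberger and B.A. Stickler. Quantum optical binding of nanoscale particles. arXiv:2412.03204, 2024.

[5] J. Hüpfl, S. Rotter and B.A. Stickler. The decoherence cost of optical forces. arXiv:2612.37470, 2026.

[6] D. Kafri and J.M. Taylor. A noise inequality for classical forces. arXiv:1311.4558, 2013.

[7] A. Li, D. Miki and Y. Chen. Universal bound for entanglement generation. arXiv:2605.26215, 2026.

[8] T.M. Karg, B. Gouraud, K. Hammerer and P. Treutlein. Remote Hamiltonian interactions mediated by light. arXiv:1901.06891, 2019.

[9] A.F. Kockum, G. Johansson and F. Nori. Decoherence-free interaction between giant atoms in waveguide quantum electrodynamics. *Phys. Rev. Lett.* 120, 140404, 2018.

[10] D.E. Chang, L. Jiang, A.V. Gorshkov and H.J. Kimble. Cavity QED with atomic mirrors. *New J. Phys.* 14, 063003, 2012.

[11] A.V. Gorshkov, A. André, M. Fleischhauer, A.S. Sørensen and M.D. Lukin. Universal approach to optimal photon storage in atomic media. *Phys. Rev. Lett.* 98, 123601, 2007.

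[12] P.A. Ivanov, E.S. Kyoseva and N.V. Vitanov. Engineering of arbitrary U(N) transformations by quantum Householder reflections. *Phys. Rev. A* 74, 022323, 2006.

[13] Y. Shapira et al. Fast design and scaling of multi-qubit gates in large-scale trapped-ion quantum computers. arXiv:2307.09566, 2023.

[14] K. Hammerer, M.M. Wolf, E.S. Polzik and J.I. Cirac. Quantum benchmark for storage and transmission of coherent states. *Phys. Rev. Lett.* 94, 150503, 2005.
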